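\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\core}{\operatorname{core}}
\newcommand{\df}{\operatorname{def}}

\title{\bfseries Two Extensions of the B-Free Graphs Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The deficit of a graph $G$ is $|V(G)|-\alpha(G)-\omega(G)$. Frijio showed, with
computer assistance, that it is at most one if neither $G$ nor $\overline G$
has an induced six-vertex bipartite subgraph with a perfect matching. Two
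extensions are proved here. First, for every integer $c\ge1$, a graph has
deficit at most $c$ as soon as its induced subgraphs on at most $4c+6$ vertices
do, and $4c+6$ is best possible for each $c$. Second, if bipartite graphs with
a perfect matching are excluded at order $2s$ in $G$ and at order $2t$ in
$\overline G$, then the largest possible deficit lies between $R(s,t)-s-t+1$
and $R(s,t)-1$, where $R(s,t)$ is the Ramsey number. For $(s,t)=(4,3)$ it is
exactly four, a value attained by the Petersen graph. The method also gives a
short proof of Frijio's theorem that needs no computer.
\end{abstract}

\section{Introduction}

Graphs are taken to be finite, simple and nonempty, and to contain a graph
means to contain it as an induced subgraph. The order, stability number and
clique number of $G$ are $n(G)$, $\alpha(G)$ and $\omega(G)$, and its
\emph{deficit} is
\[
 \df(G)=n(G)-\alpha(G)-\omega(G).
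\]
Litjens, Polak and Sivaraman \cite{LPS} determined the twenty-seven minimal
graphs of positive deficit. The largest have seven vertices. Let $\cM_s$ be the
class of bipartite graphs of order $2s$ with a perfect matching, let
$\overline{\cM}_s$ be the class of their complements, and put
\[
 \cB_{s,t}=\cM_s\cup\overline{\cM}_t .
\]
The class $\cB=\cB_{3,3}$ accounts for twenty-four of the twenty-seven graphs.

Conjecture~3.1 of \cite{LPS} states that $\cB$-free graphs have deficit at most
one. Frijio \cite{Frijio} proved it by showing that a smallest counterexample
has at most fourteen vertices and then refuting twenty-one binary systems by
computer. The five-cycle shows that this bound cannot be lowered. We therefore
weaken the hypothesis, in two ways. The first gives an optimal local condition
for every positive bound on the deficit.

\begin{theorem}\label{thm:local}
Let $c\ge1$ be an integer. If every induced subgraph of $G$ on at most $4c+6$
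vertices has deficit at most $c$, then
\[
 \alpha(G)+\omega(G)\ge n(G)-c .
\]
For each $c\ge1$, this fails if $4c+6$ is replaced by $4c+5$.
\end{theorem}

The graphs whose induced subgraphs all have deficit at most $c$ were introduced
in \cite{LPS}. By Theorem~\ref{thm:local}, this class has finitely many minimal
forbidden induced subgraphs, and for $c\ge1$ the largest has exactly $4c+6$
vertices. For $c=1$, the reduction to fourteen vertices in \cite{Frijio} becomes
a reduction to ten, and it no longer assumes that $G$ is $\cB$-free.

The second extension enlarges the excluded graphs. Let $f(s,t)$ be the supremum
of $\df(G)$ over all $\cB_{s,t}$-free graphs, so that the theorem of
\cite{Frijio} reads $f(3,3)=1$. Let $R(s,t)$ be the least order that forces a
stable set of size $s$ or a clique of size $t$.

\begin{theorem}\label{thm:ramsey}
For all $s,t\ge3$,
\[
 R(s,t)-s-t+1\le f(s,t)\le R(s,t)-1 .
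\]
Moreover, $f(3,3)=1$ and $f(4,3)=f(3,4)=4$.
\end{theorem}

Since $R(s,s)$ grows exponentially \cite{Erdos}, it follows that
$f(s,s)=(1+o(1))R(s,s)$. The values $R(3,3)=6$ and $R(4,3)=9$ \cite{GG} show
that the lower bound is attained at $(3,3)$ but not at $(4,3)$. We do not
determine $f$ exactly for larger pairs.

The deficit is an additive counterpart of Lov\'asz's characterization of
perfect graphs \cite{Lovasz}. It differs by at most one from the least number
of vertices whose deletion leaves a split graph. Forbidden subgraphs for
classes defined by such deletions are studied in \cite{BDS}, and Henderson et
al.\ \cite{Henderson} determine when excluding one or two graphs bounds the
number of deletions. From \cite{Frijio} we take the use of Hall-type exchanges
and the observation that a minimal counterexample has empty cores. We also use
lemmas of Berge and Hajnal on maximum stable sets \cite{Hajnal,JLM,LM}. Where
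\cite{Frijio} counts edges between one stable set and one clique, we count
intersections between a minimal family of stable sets and a minimal family of
cliques. Counting such intersections is familiar from the theory of minimal
imperfect graphs \cite{Gasparian}.

Section~\ref{sec:exchange} develops the exchange structure used in both
theorems. Section~\ref{sec:reduction} proves Theorem~\ref{thm:local}.
Section~\ref{sec:exclusion}, which is independent of
Section~\ref{sec:reduction}, proves Theorem~\ref{thm:ramsey}.

\section{Exchange structure of critical graphs}\label{sec:exchange}

Each statement about stable sets below has a dual for cliques, obtained by
passing to $\overline G$. We abbreviate $X\cup\{v\}$ and $X\setminus\{v\}$ to
$X+v$ and $X-v$. The first lemma is due to Berge; see \cite{LM}.

\begin{lemma}\label{lem:berge}
If $S$ is a maximum stable set and $I$ is any stable set, then $I\setminus S$
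can be matched into $S\setminus I$.
\end{lemma}

\begin{proof}
For $X\subseteq I\setminus S$, the set $(S\setminus N(X))\cup X$ is stable, so
$|N(X)\cap S|\ge|X|$. As $N(X)$ misses $I$, Hall's theorem applies.
\end{proof}

\begin{corollary}\label{cor:exchange}
If $G$ is $\cM_s$-free, then $|I\setminus S|\le s-1$ for every stable set $I$
and every maximum stable set $S$.
\end{corollary}

\begin{proof}
The ends of any $s$ edges of the matching would induce a member of $\cM_s$.
\end{proof}

In the next lemma, the first inequality is Hajnal's \cite{Hajnal}, and the
second is contained in the work of Jarden, Levit and Mandrescu \cite{JLM}.

\begin{lemma}\label{lem:hajnal}
If $\cF\subseteq\cF'$ are nonempty families of maximum stable sets of $G$, then
\[
 2\alpha(G)\le\Bigl|\bigcup\cF\Bigr|+\Bigl|\bigcap\cF\Bigr|
 \le\Bigl|\bigcup\cF'\Bigr|+\Bigl|\bigcap\cF'\Bigr| .
\]
\end{lemma}

\begin{proof}
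The sum equals $2\alpha(G)$ for a family with one member. Suppose a family has
union $U$ and intersection $C$, and a maximum stable set $T$ is added. No edge
joins $C$ to $U$, so $(T\cap U)\cup C$ is stable. Hence
$|C\setminus T|\le|T\setminus U|$, and the sum does not decrease.
\end{proof}

Let $\core_\alpha(G)$ be the intersection of all maximum stable sets and
$\core_\omega(G)$ the intersection of all maximum cliques. Call $G$
\emph{critical} if both are empty.

\begin{lemma}\label{lem:critical}
Let $d\ge1$ be an integer. If $\df(G)\ge d$, then $G$ contains a critical graph
of deficit exactly $d$.
\end{lemma}

\begin{proof}
Let $H$ be a minimal induced subgraph with $\df(H)\ge d$. It has more than one
vertex. If $v$ belongs to exactly $j$ of the two cores of $H$, then
$d-1\ge\df(H-v)=\df(H)-1+j$. Thus $\df(H)=d$ and $j=0$.
\end{proof}

From now on, $n$, $a$ and $w$ stand for $n(G)$, $\alpha(G)$ and $\omega(G)$.
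Suppose that $\core_\alpha(G)=\varnothing$. Fix an inclusion-minimal family
$S_1,\ldots,S_m$ of maximum stable sets with empty intersection, and let $A$ be
its union. Then $m\ge2$, and $|A|\ge2a$ by Lemma~\ref{lem:hajnal}. Call a
vertex \emph{heavy} if it lies in exactly $m-1$ of the sets $S_i$. By
minimality, for each $i$ we may fix a heavy vertex $x_i\notin S_i$. These $m$
vertices are distinct.

\begin{lemma}\label{lem:heavy}
If $x$ is heavy and $x\notin S_i$, then every neighbour of $x$ in $A$ lies in
$S_i$ and in no other $S_j$. A clique containing a heavy vertex has at most two
vertices in $A$.
\end{lemma}

\begin{proof}
For $j\ne i$, the stable set $S_j$ contains $x$ and hence no neighbour of $x$.
A clique has at most one vertex in $S_i$.
\end{proof}

\begin{proposition}\label{prop:pendant}
Let $s\in\{3,4\}$, and let $G$ be $\cM_s$-free with
$\core_\alpha(G)=\varnothing$ and $a\ge s$. Then $m\ge\max\{3,a-s+3\}$, the set
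$X=\{x_1,\ldots,x_m\}$ is stable, and there is a set $Y=\{y_1,\ldots,y_m\}$
disjoint from $X$ such that $x_iy_j$ is an edge exactly when $i=j$.
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:exchange}, any two maximum stable sets meet, so $m\ge3$.
Any two vertices of $X$ therefore lie in a common $S_j$, and $X$ is stable.
Since $S_i$ is maximum, $x_i$ has a neighbour $y_i\in S_i$. Then $y_i\notin X$,
and $y_i$ has no neighbour in $X-x_i\subseteq S_i$.

It remains to show that $r=a-m$ is at most $s-3$. By Lemma~\ref{lem:heavy},
$S_i\cap(X\cup Y)=X-x_i+y_i$. The sets $T_i=S_i\setminus(X\cup Y)$ thus have
size $r$ and empty intersection, and their union has $|A|-2m\ge2r$ elements.
For $i\ne j$ we have $x_j,y_i\in S_i\setminus S_j$, so
Corollary~\ref{cor:exchange} gives
\begin{equation}\label{eq:T}
 |T_i\setminus T_j|\le s-3 .
\end{equation}
If $s=3$, the sets $T_i$ coincide, and so $r=0$.

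Let $s=4$, and suppose that $r\ge2$. We may assume $T_1\ne T_2$, so that
$|T_1\cap T_2|=r-1\ge1$ and $|T_1\cup T_2|=r+1<2r$. Some $T_i$ misses a vertex
$p\in T_1\cap T_2$, and some $T_j$ contains a vertex $q\notin T_1\cup T_2$. By
\eqref{eq:T}, $T_i=(T_1\cup T_2)-p$ and $T_j=(T_1\cap T_2)+q$. Then
$p,q\in T_j\setminus T_i$, contrary to \eqref{eq:T}.
\end{proof}

\begin{corollary}\label{cor:triples}
Let $G$ be a critical graph.
\begin{enumerate}
\item[(i)] If $G$ is $\cM_3$-free and $a\ge3$, then there are a maximum stable
set $X=\{x_1,\ldots,x_a\}$ and a disjoint clique $Y=\{y_1,\ldots,y_a\}$ such
that $x_iy_j$ is an edge exactly when $i=j$. Every stable triple has at least
two vertices in $X$.
\item[(ii)] If $G$ is $\overline{\cM}_3$-free and $w\ge3$, then there are a
maximum clique $K=\{k_1,\ldots,k_w\}$ and a disjoint stable set
$Z=\{z_1,\ldots,z_w\}$ such that $k_iz_j$ is an edge exactly when $i\ne j$.
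Every triangle has at least two vertices in $K$.
\end{enumerate}
\end{corollary}

\begin{proof}
By duality it suffices to prove (i). Proposition~\ref{prop:pendant} gives $X$
and $Y$ with $m=a$. If three vertices of $Y$ did not form a triangle, then
together with their neighbours in $X$ they would induce a forest belonging to
$\cM_3$. So $Y$ is a clique. By Corollary~\ref{cor:exchange}, a stable triple
meets every maximum stable set, and in particular it meets $X$. If it met $X$
only in $x_i$, it would miss the maximum stable set $X-x_i+y_i$.
\end{proof}

\section{Reduction to at most \texorpdfstring{$4c+6$}{4c+6} vertices}
\label{sec:reduction}

Let $G$ be a critical graph of deficit $d\ge2$, so that $n=a+w+d$. No subgraph
is forbidden in this section. Keep $S_1,\ldots,S_m$ and $A$ as above, and let
$P$ be the set of heavy vertices. Dually, fix an inclusion-minimal family
$K_1,\ldots,K_\ell$ of maximum cliques with empty intersection. Let $W$ be its
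union, and let $Q$ be the set of vertices lying in exactly $\ell-1$ of its
members. Then
\begin{equation}\label{eq:sizes}
 |A|\ge2a,\qquad |W|\ge2w,\qquad |P|\ge m,\qquad |Q|\ge\ell .
\end{equation}
The argument depends on whether $P$ meets $W$ or $Q$ meets $A$.

\begin{lemma}\label{lem:disjoint}
If $P\cap W=Q\cap A=\varnothing$, then $n\le4d$.
\end{lemma}

\begin{proof}
Let $\mu(v)$ count the sets $S_i$ containing $v$, and let $\nu(v)$ count the
cliques $K_j$ containing $v$. Put
\[
 \xi=\frac1m\sum_{v\in A\cap W}\mu(v),\qquad
 \eta=\frac1\ell\sum_{v\in A\cap W}\nu(v).
\]
Thus $\xi$ is the average of $|S_i\cap W|$ and $\eta$ is the average of
$|K_j\cap A|$. Since $|S_i\cap K_j|\le1$, we have $\xi\le\ell$ and $\eta\le m$.

The sum of $\mu$ over $A\setminus W$ is $m(a-\xi)$. Every term is at most
$m-1$, and at least $m$ terms equal $m-1$, because $P\subseteq A\setminus W$.
Hence
\[
 m(m-1)\le m(a-\xi)\le(m-1)|A\setminus W|\le m|A\setminus W|-m .
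\]
This, its dual and \eqref{eq:sizes} give
\begin{equation}\label{eq:chains}
 \begin{aligned}
 m&\le a-\xi+1\le|A\setminus W|\le n-2w=a+d-w,\\
 \ell&\le w-\eta+1\le|W\setminus A|\le n-2a=w+d-a .
 \end{aligned}
\end{equation}
In particular,
\begin{equation}\label{eq:aw}
 w\le d+\xi-1,\qquad a\le d+\eta-1 .
\end{equation}
Substituting \eqref{eq:aw} into the first inequality of each line of
\eqref{eq:chains}, we obtain
\begin{equation}\label{eq:factors}
 0\le m-\eta\le d-\xi,\qquad 0\le\ell-\xi\le d-\eta .
\end{equation}
From \eqref{eq:chains} we also have
\begin{equation}\label{eq:overlap}
 |A\cap W|\le n-|A\setminus W|-|W\setminus A|\le d+\xi+\eta-2 .
\end{equation}

Now count intersections. On $A\cap W$ we have $\mu\nu\ge\mu+\nu-1$, so
\[
 m\ell\ge\sum_{i,j}|S_i\cap K_j|=\sum_{v\in A\cap W}\mu(v)\nu(v)
 \ge m\xi+\ell\eta-|A\cap W| .
\]
Equivalently, $(m-\eta)(\ell-\xi)\ge\xi\eta-|A\cap W|$. By \eqref{eq:factors}
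and \eqref{eq:overlap},
\[
 (d-\xi)(d-\eta)\ge\xi\eta-(d+\xi+\eta-2),
\]
which rearranges to $(d-1)(\xi+\eta)\le(d-1)(d+2)$. As $d\ge2$, we get
$\xi+\eta\le d+2$. Then \eqref{eq:aw} yields $a+w\le3d$, so $n\le4d$.
\end{proof}

\begin{lemma}\label{lem:meeting}
If $P\cap W\ne\varnothing$ or $Q\cap A\ne\varnothing$, then $n\le4d+2$.
\end{lemma}

\begin{proof}
By duality we may assume that $P\cap W\ne\varnothing$. Let $\cF$ be the
nonempty family of all maximum cliques that meet $P$, and put
$B=V(G)\setminus A$. Lemma~\ref{lem:heavy}, applied to a member of $\cF$, gives
$|B|\ge w-2$. Hence
\begin{equation}\label{eq:AB}
 a+w+d=|A|+|B|\ge2a+w-2,
\end{equation}
that is, $a\le d+2$. Also $w\le a+d$, because $2w\le n$.

Suppose that $n\ge4d+3$. Then $3d+3\le a+w\le2a+d$, which forces $a=d+2\ge4$
and $w\ge2d+1$. Equality holds in \eqref{eq:AB}, and so
\[
 |A|=2a,\qquad |B|=w-2,\qquad n=w+2d+2\le2w+1 .
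\]
By Lemma~\ref{lem:heavy}, every member of $\cF$ now consists of $B$ and exactly
two vertices of $A$. Write $\bigcup\cF=B\cup U$ with $U\subseteq A$, and let
$W^*$ be the union of all maximum cliques. Since
$\core_\omega(G)=\varnothing$, the dual of Lemma~\ref{lem:hajnal} gives both
$|W^*|\ge2w$ and $|W^*|\ge2|B|+|U|=2w-4+|U|$. The set $P\setminus U$ is
disjoint from $W^*$. As $n\le2w+1$, it follows that
\begin{equation}\label{eq:five}
 |P\setminus U|\le1,\qquad |P\cup U|\le5 .
\end{equation}

If $m=2$, then $P=A$ has $2a\ge8$ elements, contrary to \eqref{eq:five}. So
$m\ge3$. We have $|P|\ge4$: this follows from \eqref{eq:sizes} if $m\ge4$,
while for $m=3$ the identity $3a=|S_1|+|S_2|+|S_3|=|A|+|P|$ gives $|P|=a$. By
\eqref{eq:five}, at least two of the heavy vertices $x_i$ lie in $U$. Each such
$x_i$ has a neighbour in $U$, and by Lemma~\ref{lem:heavy} that neighbour lies
in $S_i$ and in no other $S_j$. These neighbours are distinct, and they are not
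heavy because $m\ge3$. Thus $|P\cup U|\ge6$, again contrary to \eqref{eq:five}.
\end{proof}

The following construction shows that the larger of the two bounds is attained.

\begin{proposition}\label{prop:sharp}
For every $d\ge2$ there is a graph $G_d$ of order $4d+2$ and deficit $d$ whose
proper induced subgraphs all have deficit at most $d-1$.
\end{proposition}

\begin{proof}
Take disjoint cliques $C=D+u$ and $C'=D'+u'$ of size $d+1$, where $|D|=|D'|=d$.
Add the edge $uu'$, and join one vertex $v'\in D'$ to all of $D$. Finally,
attach a new leaf to each vertex of $D\cup D'$. The resulting graph $G_d$ has
order $4d+2$ and clique number $d+1$. It has a perfect matching, and the leaves
together with $u$ are stable. So $\alpha(G_d)=2d+1$ and $\df(G_d)=d$.

Let $H$ be a proper induced subgraph with $k$ vertices in $C$ and $k'$ in $C'$.
Then $\omega(H)\ge\max\{k,k'\}$ and $\df(H)=\tau(H)-\omega(H)$, where
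$\tau(H)=n(H)-\alpha(H)$ is the least size of a vertex cover.

Suppose first that $H$ contains $u$ or $u'$. Removing one such vertex from
$V(H)\cap(C\cup C')$ leaves a vertex cover, so $\df(H)\le\min\{k,k'\}-1$. This
suffices unless $C\cup C'\subseteq V(H)$. In that case $H$ omits the leaf at
some $v\in D\cup D'$. Remove from $C\cup C'$ both $v$ and its nonneighbour in
$\{u,u'\}$. What remains is a vertex cover of size $2d$, so
$\df(H)\le2d-(d+1)$.

If $H$ contains neither $u$ nor $u'$, then $\tau(H)\le k+k'$ and
$\df(H)\le\min\{k,k'\}$. This suffices unless $D\cup D'\subseteq V(H)$. In that
case $D+v'$ is a clique of $H$, and again $\df(H)\le2d-(d+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Put $d=c+1\ge2$. If $\df(G)\ge d$, then $G$ contains a critical graph of
deficit $d$ by Lemma~\ref{lem:critical}. By Lemmas~\ref{lem:disjoint} and
\ref{lem:meeting}, that graph has at most $4d+2=4c+6$ vertices, contrary to the
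hypothesis. The graph $G_{c+1}$ shows that $4c+5$ does not suffice.
\end{proof}

\section{Exclusion of critical counterexamples}\label{sec:exclusion}

We return to $\cB_{s,t}$-free graphs. The first statement is the theorem of
\cite{Frijio}, for which Corollary~\ref{cor:triples} replaces the computation.

\begin{proposition}\label{prop:33}
Every $\cB_{3,3}$-free graph has deficit at most one.
\end{proposition}

\begin{proof}
Otherwise Lemma~\ref{lem:critical} gives a critical $\cB_{3,3}$-free graph $G$
with $n=a+w+2$. It is neither complete nor edgeless, and $R(3,3)=6$ rules out
$a=w=2$. By duality we may assume that $a\ge3$.
Corollary~\ref{cor:triples}(i) gives $X$ and $Y$ and shows that $w\ge a$. Part
(ii) then gives $K$ and $Z$ and shows that $a=w$.

The assertions about triangles and stable triples imply $|Y\setminus K|\le1$
and $|Z\setminus X|\le1$. Choose $x\in X\cap Z$. It has exactly one neighbour
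in $Y$ and exactly one nonneighbour in $K$, so $a-1\le|Y\cap K|\le2$. Hence
$a=w=3$, $n=8$ and $|Y\cap K|=2$. Write $K\setminus Y=\{k\}$ and
$Y\setminus K=\{y\}$. Since $w=3$, the vertices $k$ and $y$ are nonadjacent.
Since $x$ has two neighbours in $K$, it is adjacent to $k$. In particular,
$X\cap K=\varnothing$.

Let $v$ be the vertex outside $X\cup Y\cup K$. If $v$ is adjacent to $x_i$,
then it is not adjacent to $y_i$, since $\{v,x_i,y_i\}$ has at most one vertex
in $K$. It is then adjacent to every $x_j$ with $j\ne i$, since $\{v,y_i,x_j\}$
has only one vertex in $X$. As $X$ is maximum, $v$ does have a neighbour in
$X$. So $v$ is adjacent to all of $X$ and to none of $Y$. Now either
$\{v,x,k\}$ is a triangle with only one vertex in $K$, or $\{v,y,k\}$ is a
stable triple disjoint from $X$. Both are impossible.
\end{proof}

For the pair $(4,3)$ we first settle the triangle-free case, together with its
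extremal graphs. We regard the Petersen graph as the graph on the two-element
subsets of $\{1,\ldots,5\}$ in which disjoint subsets are adjacent.

\begin{lemma}\label{lem:petersen}
Let $H$ be a triangle-free graph with $n(H)=10$ and $\alpha(H)=4$ in which no
two stable $4$-sets are disjoint. Then $H$ is the Petersen graph.
\end{lemma}

\begin{proof}
\emph{Step 1: $H-S$ is bipartite for every stable $4$-set $S$.}
Otherwise the six-vertex graph $H-S$ has an induced cycle $v_0v_1v_2v_3v_4$.
Assign to each vertex of $S$ an index $i$ modulo $5$ such that its neighbours
on the cycle lie in $\{v_{i-1},v_{i+1}\}$. Some index, say $0$, is unused. The
vertices with index $1$ or $3$ form a stable set together with $v_1,v_3$. Those
with index $2$ or $4$ form a stable set together with $v_2,v_4$. These two sets
partition eight vertices, so they are disjoint stable $4$-sets, a
contradiction.

\emph{Step 2: every degree is at most three.}
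Neighbourhoods are stable, so every degree is at most four. Suppose that $v$
has degree four. By Step~1 with $S=N(v)$, its five nonneighbours include a
stable triple. Adding $v$ gives a stable $4$-set disjoint from $N(v)$.

\emph{Step 3: every vertex outside a stable $4$-set $S$ has at least two
neighbours in $S$.}
Otherwise some $y\notin S$ has exactly one neighbour $x\in S$. Put $C=S-x$, so
that $C+x$ and $C+y$ are maximum stable sets. Each of the five vertices outside
$S+y$ has a neighbour in both sets and is not adjacent to both $x$ and $y$. It
therefore has a neighbour in $C$.

The seven-vertex graph $H-C$ has no stable $4$-set, since such a set would miss
$C+x$ or $C+y$. So it has an induced odd cycle, which contains both $x$ and $y$
by Step~1. Write the cycle as $xu_1\cdots u_hy$, where $h\in\{3,5\}$. By
Step~2, each $u_i$ has exactly one neighbour off the cycle, and that neighbour
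lies in $C$.

If $h=5$, then two of $u_1,\ldots,u_4$ have the same neighbour $b\in C$. They
are nonadjacent, and together with $C-b+y$ they form a stable $5$-set, which is
impossible.

If $h=3$, let $b$ be the neighbour of $u_2$ in $C$, and let $p,q$ be the two
vertices of $H-C$ off the cycle. They are adjacent, as otherwise
$\{u_1,u_3,p,q\}$ would be stable. So one of them, say $p$, is not adjacent to
$b$. It is also nonadjacent to one of $x,y$, say to $y$ by symmetry. Then
$\{p,y,u_1,b\}$ and $C-b+x+u_2$ are disjoint stable $4$-sets, a contradiction.

\emph{Step 4: identification of $H$.}
Fix a stable $4$-set $S$. At most twelve edges leave it. By Steps~2 and~3, each
of the other six vertices has exactly two neighbours in $S$ and at most one
outside $S$. As $H-S$ has no stable $4$-set, it consists of three disjoint
edges. For each such edge, the neighbourhoods of its ends partition $S$ into
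two pairs. If two edges gave the same partition, their ends and $S$ would
induce a bipartite graph on eight vertices, yielding two disjoint stable
$4$-sets. So all three partitions occur. Label $S$ by $15,25,35,45$, and label
the common neighbour of $i5$ and $j5$ by $\{1,2,3,4\}\setminus\{i,j\}$. This is
an isomorphism with the Petersen graph.
\end{proof}

\begin{proposition}\label{prop:trianglefree}
If $G$ is triangle-free and $\cM_4$-free and $n(G)-\alpha(G)\ge6$, then $G$
consists of the Petersen graph and possibly some isolated vertices. In
particular, $n(G)-\alpha(G)=6$.
\end{proposition}

\begin{proof}
Let $H$ be a minimal induced subgraph with $n(H)-\alpha(H)\ge6$. Deleting a
vertex of $\core_\alpha(H)$ preserves this difference, and deleting any other
vertex lowers it by one. Thus $\core_\alpha(H)=\varnothing$ and
$n(H)=\alpha(H)+6$. Since $R(3,3)=6$ and $R(4,3)=9$, we have $\alpha(H)\ge4$.

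Apply Proposition~\ref{prop:pendant} to $H$ with $s=4$. If $m\ge4$, then
$y_1,\ldots,y_4$ induce a triangle-free graph on four vertices, which is
bipartite. Adding the leaves $x_1,\ldots,x_4$ gives a member of $\cM_4$. Hence
$m=3$, and $m\ge\alpha(H)-1$ gives $\alpha(H)=4$ and $n(H)=10$. By
Corollary~\ref{cor:exchange} and Lemma~\ref{lem:petersen}, $H$ is the Petersen
graph.

Suppose that a vertex $v\notin V(H)$ has a neighbour in $H$. Its neighbours in
$H$ are pairwise intersecting pairs. After relabelling, they include $12$ and
lie in $\{12,13,14,15\}$ or in $\{12,13,23\}$. Then $\{12,13,14,15\}$ and
$\{v,45,25,24\}$ are stable sets, matched in the order written, and they induce
a member of $\cM_4$. So $H$ is a component of $G$. An edge outside $H$, together
with the three edges of $H-\{15,25,35,45\}$, would induce $4K_2\in\cM_4$. All
other vertices are therefore isolated.
\end{proof}

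\begin{proposition}\label{prop:43}
Every $\cB_{4,3}$-free graph has deficit at most four.
\end{proposition}

\begin{proof}
Otherwise there is a critical $\cB_{4,3}$-free graph $G$ with $n=a+w+5$. It is
not edgeless. If $w=2$, then $n-a=7$, contrary to
Proposition~\ref{prop:trianglefree}. So $w\ge3$, and
Corollary~\ref{cor:triples}(ii) gives $K$ and $Z$.

For each $i$, the graph $H_i=G-(K-k_i)$ is triangle-free, and
\[
 n(H_i)-\alpha(H_i)\ge(n-w+1)-a=6 .
\]
By Proposition~\ref{prop:trianglefree}, every vertex of $H_i$ has degree zero
or three. The neighbours of $k_i$ outside $K$ are therefore exactly the
vertices of degree two in $H_i-k_i=G-K$. This set does not depend on $i$. But
$z_1$ is adjacent to $k_2$ and not to $k_1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ramsey}]
Let $G$ be $\cB_{s,t}$-free, with a maximum stable set $S$ and a maximum clique
$K$. By Corollary~\ref{cor:exchange} and its dual, the vertices outside
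$S\cup K$ include no stable $s$-set and no $t$-clique. Hence
\[
 \df(G)\le|V(G)\setminus(S\cup K)|\le R(s,t)-1 .
\]
Conversely, there is a graph of order $R(s,t)-1$ with $\alpha\le s-1$ and
$\omega\le t-1$. It is $\cB_{s,t}$-free, and its deficit is at least
$R(s,t)-s-t+1$. Together with Proposition~\ref{prop:33}, this also gives
$f(3,3)=1$.

The Petersen graph is triangle-free, and so it is $\overline{\cM}_3$-free. Its
maximum stable sets are the five sets $\{ij:j\ne i\}$. They have size four and
meet pairwise, so the graph is also $\cM_4$-free. Its deficit is $10-4-2=4$.
Proposition~\ref{prop:43} now gives $f(4,3)=4$, and taking complements gives
$f(3,4)=4$.
\end{proof}

\section*{Data and code availability}

No data or computer calculations are used in the proofs.

\end{document}
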